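\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\pd}{\check{\mathbb{P}}^{4}}
\newcommand{\ox}{{\mathcal O}_{X}}
\newcommand{\oq}{{\mathcal O}_{Q}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\inhom}{{\mathcal H}{\it om}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
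\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Instanton sheaves and hyperplane sections]{Instanton sheaves and hyperplane sections of the quadric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comaschi and Jardim proved that the moduli space of rank 2 semistable sheaves with Chern classes $(-1,2,0)$ on a smooth quadric threefold $X$ is connected and has two generically smooth irreducible components, of dimensions 6 and 10. We give a short proof, by showing that each of these sheaves is canonically an extension of a rank 1 sheaf on a hyperplane section by $\ox(-1)^{\oplus2}$. The argument also determines the intersection of the two components, and shows that it is the singular locus of the moduli space. We include a condensed proof of their classification of rank 2 instanton sheaves on Fano threefolds.
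\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Instanton bundles entered algebraic geometry through the work of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM} on $\p3$. Faenzi \cite{F} and Kuznetsov \cite{K} carried the notion over to other Fano threefolds of Picard rank one, and Comaschi and Jardim \cite{CJ} extended it to torsion free sheaves. This extension makes it possible to ask how instanton bundles degenerate, and how they sit inside the Gieseker--Maruyama moduli space.

On a smooth quadric threefold $X\subset\p4$, the first interesting case is charge 2. Ottaviani and Szurek \cite{OS} showed that the stable rank 2 bundles with $c_1=-1$ and $c_2=2$ form a smooth irreducible variety of dimension 6. The whole moduli space $\calm:=\calm_X(2;-1,2,0)$ was then described in \cite[Sections 5 and 6]{CJ}: it is connected, its irreducible components are the closure of the instanton locus $\call(2)$ and a 10-dimensional family $\calc$ of non instanton sheaves, and it is generically smooth along both.

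The proof in \cite{CJ} attaches a curve to each section of $E(1)$. It uses a Serre correspondence for torsion free sheaves, Hilbert schemes of curves of degree 2, the results of \cite{OS}, the spectrum of a reflexive sheaf \cite{ES}, and a description of the auxiliary space $\calm_X(2;-1,2,2)$. Connectedness comes from a degeneration of pencils of curves.

Our purpose is to prove this theorem without any of those tools. We use two sections of $E(1)$ at once, and obtain for every $[E]\in\calm$ a canonical exact sequence
$$ 0\longrightarrow\ox(-1)^{\oplus2}\longrightarrow E\longrightarrow G\longrightarrow0, $$
where $G$ is a rank 1 torsion free sheaf on a hyperplane section $Q$. The Hilbert polynomial of $G$ leaves only two options, $\oq(-2,0)$ with $Q$ smooth and $\cali_{p/Q}(-1)$ with $p$ a point, and these give the two components. The components meet because smooth hyperplane sections do not form a complete family. Beyond textbook material, the only result we rely on is Maruyama's restriction theorem.

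Sequences of this shape have been used before. For vector bundles, the quadric surface along which two sections become dependent appears in Hartshorne's study of $c_2=2$ on $\p3$ \cite[Section 9]{H-bundle}, and on $X$ in \cite[Proposition 4.4]{OS}; see also \cite[Theorem 5.2]{FHI}. A remark in \cite[Section 5.2]{CJ} records the sequence for instanton sheaves, as a consequence of the analysis of their curves. Extensions of a sheaf on a surface by $\calo(-1)^{\oplus2}$ also describe many sheaves with maximal $c_3$, as was shown via tilt stability by Schmidt \cite{Sch} on $\p3$ and by Tikhomirov and Vassiliev \cite{TV} on $X$; for our $c_1$ and $c_2$ the maximal value is $c_3=2$. What we add is a direct derivation of the sequence for all sheaves in $\calm$, and the deduction of the entire theorem from it.

The paper is organized as follows. Section \ref{sec:background} fixes the notation and lists the facts we quote. Section \ref{sec:instantons}, which is independent of the later ones, treats the other principal result of \cite{CJ}, on double duals of rank 2 instanton sheaves. In Section \ref{sec:quadrics} we establish the sequence above and describe $\call(2)$. The main result, Theorem \ref{complete}, is proved in Section \ref{sec:moduli}. It slightly sharpens \cite{CJ}: the 5-dimensional family found there inside $\overline{\call(2)}\cap\calc$ turns out to be the whole intersection, and $\calm$ is smooth everywhere else.

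\section{Background and notation}\label{sec:background}

\subsection{Fano threefolds and instanton sheaves}

We work over $\C$. Let $X$ be a Fano threefold with $\Pic(X)=\Z\cdot\ox(1)$ and $\omega_X=\ox(-i_X)$, and write $i_X=2q_X+r_X$ with $r_X\in\{0,1\}$. Chern classes are regarded as integers. By Kodaira vanishing and Serre duality, line bundles on $X$ have no intermediate cohomology.

\begin{definition}[\cite{CJ}]
A torsion free sheaf $E$ on $X$ is an \emph{instanton sheaf} if it is $\mu$-semistable, $c_1(E)=-r_X$, and $H^1(E(-q_X))=H^2(E(-q_X))=0$; its \emph{charge} is $c_2(E)$. A \emph{rank 0 instanton sheaf} is a sheaf $T$ of pure dimension 1 with $H^0(T(-q_X))=H^1(T(-q_X))=0$.
\end{definition}

For the smooth quadric $X\subset\p4$ we have $q_X=r_X=1$. A hyperplane section $Q$ of it is a normal surface of one of two kinds. If $Q$ is smooth, its rank 1 reflexive sheaves are the line bundles $\oq(a,b)$. Otherwise $Q$ is a cone over a smooth conic; its class group is generated by a line $\ell$, with $2\ell$ the hyperplane class, so its rank 1 reflexive sheaves are $\oq(a)$ and $\cali_{\ell/Q}(a)$. See \cite[Section II.6]{H-AG}.

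\subsection{Stability of sheaves}

Let $E$ be a rank 2 torsion free sheaf with $c_1(E)=-1$. Since rank and degree are coprime, stability, semistability, $\mu$-stability and $\mu$-semistability are all equivalent for $E$. Moreover,
\begin{equation}\label{stab}
E \text{ is stable}\quad\Longleftrightarrow\quad\Hom(E,\ox(-1))=0,
\end{equation}
because a rank 1 torsion free sheaf has $c_1\le-1$ exactly when it embeds in $\ox(-1)$.

We quote the following facts.
\begin{itemize}
\item[(A)] Let $E$ be a $\mu$-semistable torsion free sheaf on a smooth variety $Y\subset\p N$, of rank less than $\dim Y$. Then the restriction of $E$ to a general hyperplane section is torsion free and $\mu$-semistable \cite[Theorem 3.1]{Ma}.
\item[(B)] The moduli scheme of semistable sheaves with given Chern classes is projective. At a stable point $[E]$ its tangent space is $\Ext^1(E,E)$, and it is smooth there if $\Ext^2(E,E)=0$. If all the sheaves are stable and $\chi(E)=\pm1$, there is a universal family \cite[Sections 4.3, 4.5, 4.6]{HL}.
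\item[(C)] A reflexive sheaf $A$ on a smooth threefold has homological dimension at most 1 and is locally free off a finite set. If $A$ has rank 2, then $\inhom(A,\det A)\simeq A$ \cite[Section 1]{H-reflexive}.
\end{itemize}

\section{Rank 2 instanton sheaves on Fano threefolds}\label{sec:instantons}

The next theorem is from \cite[Section 4.2]{CJ}. Its key step, the local-to-global spectral sequence, is also theirs. We only point out that this step yields the whole statement, so that the preliminary results on third Chern classes and on purity can be dropped.

\begin{theorem}\label{double-dual}
Let $E$ be a rank 2 instanton sheaf on a Fano threefold of Picard rank one. Then $E^{\vee\vee}$ is a locally free instanton sheaf, and $E^{\vee\vee}/E$ is either zero or a rank 0 instanton sheaf.
\end{theorem}

\begin{proof}
Twisting the inclusion $E\subset E^{\vee\vee}$ gives an exact sequence
\begin{equation}\label{ses-dd}
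0\longrightarrow E(-q_X)\longrightarrow A\longrightarrow T\longrightarrow0,
\end{equation}
where $\dim T\le1$ and $A$ is reflexive and $\mu$-semistable, with $\det A=\omega_X$. We have $H^0(A)=0$ because $A$ has negative slope, and $H^2(A)=0$ by \eqref{ses-dd}. Since $\inhom(A,\omega_X)\simeq A$, the spectral sequence provides an exact sequence
$$ 0\to H^1(A)\to\Ext^1(A,\omega_X)\to H^0(\inext^1(A,\omega_X))\to H^2(A)=0. $$
Its second term is dual to $H^2(A)$, so all the terms vanish. By (C), the sheaf $\inext^1(A,\omega_X)$ has finite length, hence it is zero and $A$ is locally free. Thus $E^{\vee\vee}$ is a locally free instanton sheaf. Now \eqref{ses-dd} gives $H^0(T)=H^1(T)=0$, and the first equality excludes 0-dimensional subsheaves of $T$.
\end{proof}

\section{Sheaves on quadric threefolds}\label{sec:quadrics}

In the rest of the paper $X\subset\p4$ is a smooth quadric, and $\calm$ is the moduli scheme of rank 2 semistable sheaves on $X$ with Chern classes $(-1,2,0)$. By Riemann--Roch, prescribing this rank and these Chern classes is the same as prescribing the Hilbert polynomial
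\begin{equation}\label{hilbert}
P(t)=\tfrac23t^3+2t^2+\tfrac13t-1=2\chi(\ox(t-1))+(t^2-1).
\end{equation}
In particular, $P(0)=-1$ and $P(1)=2$.

\subsection{Classification via hyperplane sections}

We shall use sheaves $G$ of two types, both supported on a hyperplane section $Q$ and both with Hilbert polynomial $t^2-1$:
\begin{itemize}
\item[(I)] $G=\oq(-2,0)$, where $Q$ is smooth and either ruling may be taken as the first;
\item[(II)] $G=\cali_{p/Q}(-1)$, where $Q$ is arbitrary and $p\in Q$ is any point.
\end{itemize}
In either case, $H^i(G(1))=0$ for all $i$, and $\End(G)=\C$.

\begin{proposition}\label{classification}
The points of $\calm$ are in bijection with the pairs $(G,W)$, where $G$ is an isomorphism class of sheaves of type (I) or (II) and $W$ is a 2-dimensional subspace of $\Ext^1(G,\ox(-1))$. The sheaf attached to $(G,W)$ is the extension
\begin{equation}\label{main}
0\longrightarrow\ox(-1)^{\oplus2}\longrightarrow E\longrightarrow G\longrightarrow0
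\end{equation}
defined by a basis of $W$. It satisfies
\begin{equation}\label{cohom}
h^0(E(1))=2,\qquad H^i(E(1))=0\ \text{ for } i>0,
\end{equation}
and it is an instanton sheaf if and only if $G$ is of type (I).
\end{proposition}

The first step is to find two sections.

\begin{lemma}\label{sections}
If $[E]\in\calm$, then $h^0(E(1))\ge2$.
\end{lemma}

\begin{proof}
As $\chi(E(1))=2$, it suffices to prove that $H^2(E(1))=0$. Let $Q$ be a general hyperplane section and set $B:=E(1)|_Q$. By (A), $B$ is torsion free and $\mu$-semistable. It has $c_1(B)=(1,1)$, $c_2(B)=2$ and $\chi(B)=P(1)-P(0)=3$. Semistability gives $H^2(B)^*=\Hom(B,\omega_Q)=0$, so $B$ has a non zero section. Saturating it, we get
$$ 0\longrightarrow\cali_{Z/Q}(a,b)\longrightarrow B\longrightarrow\cali_{Z'/Q}(1-a,1-b)\longrightarrow0 $$
with $Z,Z'$ finite and $a,b\ge0$. Semistability forces $a+b\le1$, and computing $c_2(B)$ gives $\length Z+\length Z'=2-a-b\le2$.

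For $t\ge1$, the line bundles $\oq(a+t,b+t)$ and $\oq(1-a+t,1-b+t)$ are very ample and have no $H^1$. A subscheme of length at most 2 imposes independent conditions on a very ample line bundle, so $H^1(B(t))=0$. The sequence
$$ 0\to E(t)\to E(t+1)\to B(t)\to0 $$
then shows that $H^2(E(t))$ injects into $H^2(E(t+1))$ for all $t\ge1$. We conclude by Serre vanishing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classification}]
We will use twice the fact that, by Serre duality,
\begin{equation}\label{split}
\Ext^1(T,\ox(-1))=H^2(T(-2))^*=0\quad\text{whenever }\dim T\le1.
\end{equation}

Let $[E]\in\calm$. Two linearly independent sections of $E(1)$ define a morphism $\ox(-1)^{\oplus2}\to E$. If its image had rank 1, it would embed in $\ox(-1)$ by stability, which is impossible since $h^0(\ox)=1$. The morphism is therefore injective, and we obtain \eqref{main} with $c_1(G)=1$ and $\chi(G(t))=t^2-1$. By \eqref{split}, a subsheaf of $G$ of dimension at most 1 lifts to $E$, and so is zero. Thus $G$ is pure. As $c_1(G)$ generates $\Pic(X)$, it follows that $G$ is a rank 1 torsion free sheaf on a hyperplane section $Q$.

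Let $G'$ be the reflexive hull of $G$ on $Q$, and let $k\ge0$ be the length of $G'/G$, so that $\chi(G'(t))=t^2-1+k$. The candidates for $G'$ have Hilbert polynomials
$$ \begin{array}{ll}
(t+a+1)(t+b+1) & \text{for }\oq(a,b),\ Q\text{ smooth},\\
(t+a+1)^2 & \text{for }\oq(a),\ Q\text{ a cone},\\
(t+a+1)(t+a) & \text{for }\cali_{\ell/Q}(a),\ Q\text{ a cone}.
\end{array} $$
The last one has an odd linear coefficient and is excluded. Comparing coefficients in the other two, either $k=1$ and $G'=\oq(-1)$, or $k=0$, $Q$ is smooth and $\{a,b\}=\{-2,0\}$. Hence $G$ is of type (II) or (I).

Since $G(1)$ has no cohomology, \eqref{cohom} holds and the first map in \eqref{main} is the evaluation of all sections of $E(1)$. So $E$ determines $G$, and also the span $W$ of the two extension classes $e_1,e_2\in\Ext^1(G,\ox(-1))$. For any extension \eqref{main} we have
\begin{equation}\label{hom}
\Hom(E,\ox(-1))=\ker\big((e_1,e_2):\C^2\to\Ext^1(G,\ox(-1))\big),
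\end{equation}
so $\dim W=2$ by \eqref{stab}.

Conversely, given $(G,W)$, the sheaf $E$ does not depend on the basis of $W$ up to isomorphism. It has Hilbert polynomial $P$, and $\Hom(E,\ox(-1))=0$ by \eqref{hom}. By \eqref{stab}, we only have to check that $E$ is torsion free. A non zero torsion subsheaf $S\subset E$ would embed in $G$, with $\dim G/S\le1$. By \eqref{split} we would get $E/S\simeq\ox(-1)^{\oplus2}\oplus G/S$, contradicting $\Hom(E,\ox(-1))=0$.

Finally, $\ox(-2)$ has no cohomology, so $H^i(E(-1))=H^i(G(-1))$. In type (I), $G(-1)=\oq(-3,-1)$ has no cohomology. In type (II), $h^1(\cali_{p/Q}(-2))=1$.
\end{proof}

\subsection{Instantons of charge 2}

Let $\call(2)\subset\calm$ be the locus of instanton sheaves, which is open by semicontinuity.

\begin{theorem}\label{instanton-component}
$\call(2)$ is smooth and irreducible of dimension 6, and its general point is a locally free sheaf.
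\end{theorem}

\begin{proof}
Let $G=\oq(-2,0)$ be of type (I). Being a line bundle on a divisor with normal bundle $\oq(1)$, it satisfies
$$ \inext^1(G,\ox(-1))=\oq(2,0),\qquad\inhom(G,G)=\oq,\qquad\inext^1(G,G)=\oq(1), $$
and the other local Ext sheaves of these two pairs vanish. None of the three sheaves has higher cohomology. Therefore, for $i=0,1,2$,
$$ \ext^i(G,\ox(-1))=0,3,0\qquad\text{and}\qquad\ext^i(G,G)=1,4,0. $$
In particular, every $G$ of type (I) arises from a point of $\call(2)$.

Now let $E$ be as in \eqref{main}. Apply $\Hom(\,\cdot\,,\ox(-1))$ and $\Hom(\,\cdot\,,G)$ to that sequence. Using \eqref{hom} and the vanishing of all $H^i(G(1))$, we find
$$ \ext^i(E,\ox(-1))=0,1,0\qquad\text{and}\qquad\ext^i(E,G)=1,4,0. $$
Applying $\Hom(E,\,\cdot\,)$ then gives $\Ext^2(E,E)=0$ and an exact sequence
$$ 0\to\Hom(E,E)\to\C\to\C^2\to\Ext^1(E,E)\to\C^4\to0. $$
So $\ext^1(E,E)=6$, and $\calm$ is smooth of dimension 6 at $[E]$.

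By Witt's theorem, $\mathrm O_5$ acts transitively on the smooth hyperplane sections of $X$. The stabilizer of one of them acts on it through the full group $\mathrm O_4$, which exchanges the two rulings. As $\mathrm O_5=\pm\mathrm{SO}_5$, the connected group $\mathrm{SO}_5$ acts transitively on the sheaves of type (I). Fix such a $G$, and let $U\subset\Ext^1(G,\ox(-1))^{\oplus2}$ be the open set of linearly independent pairs. The universal extension defines a morphism $\mathrm{SO}_5\times U\to\call(2)$, which is surjective by Proposition \ref{classification}. Hence $\call(2)$ is irreducible.

Lastly, $W$ is a pencil of sections of $\oq(2,0)$, and dualizing \eqref{main} gives
$$ \inext^1(E,\ox(-1))=\coker\big(W\otimes\ox\to\oq(2,0)\big), $$
with no higher $\inext$. So $E$ is locally free exactly when $W$ has no base point, which holds for general $W$.
\end{proof}

\section{The moduli space $\calm_X(2;-1,2,0)$}\label{sec:moduli}

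Let $\calc:=\calm\setminus\call(2)$ be the closed set of non instanton sheaves. We can now state the main result.

\begin{theorem}\label{complete}
The scheme $\calm$ is connected and has exactly two irreducible components:
\begin{enumerate}
\item the closure $\overline{\call(2)}$ of the instanton locus, of dimension 6;
\item the non instanton locus $\calc$, of dimension 10.
\end{enumerate}
It is generically smooth along both. More precisely, the set of singular points of $\calm$ is $\overline{\call(2)}\cap\calc$, and this set is irreducible of dimension 5.
\end{theorem}

\subsection{Description of $\calc$}

Consider the variety of triples
$$ \Phi:=\{(p,H,l)\mid H\subset\p4\text{ a hyperplane},\ p\in H\cap X,\ l\subset H\text{ a line}\}. $$
Choosing $p$, $H$ and $l$ in turn exhibits $\Phi$ as a tower of Grassmann bundles over $X$. It is thus irreducible and projective, of dimension $3+3+4=10$.

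Given a triple, choose linear forms with $H=\{h=0\}$ and $l=\{h=a=b=0\}$, and define $E$ by the exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\ox(-1)\xrightarrow{\ (h,a,b)\ }K\longrightarrow E(1)\longrightarrow0,\qquad K:=\cali_p\oplus\ox^{\oplus2}.
\end{equation}

\begin{proposition}\label{param}
This construction defines a bijective morphism $\Phi\to\calc$. In particular, $\calc$ is irreducible of dimension 10. Its general point is the kernel of an epimorphism $F\to\calo_p$, where $F$ is a stable reflexive sheaf with Chern classes $(-1,2,2)$.
\end{proposition}

\begin{proof}
The sheaves of type (II) correspond to the pairs $(p,H)$, through $Q=H\cap X$ and
$$ 0\longrightarrow\ox(-1)\xrightarrow{\ h\ }\cali_p\longrightarrow G(1)\longrightarrow0. $$
Since $\Hom(\cali_p,\ox)=\C$ and $\Ext^1(\cali_p,\ox)=H^2(\cali_p(-3))^*=0$, this sequence gives
$$ \Ext^1(G,\ox(-1))=H^0(\ox(1))/\C h=H^0(\calo_H(1)). $$
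So the 2-dimensional subspaces $W=\langle a,b\rangle$ correspond to the lines $l\subset H$. The associated extension is obtained by pushing out along $(a,b)$, which is \eqref{resolution} up to a sign. Proposition \ref{classification} now gives a bijection $\Phi\to\calc$.

Locally on $\Phi$ the forms $h,a,b$ can be chosen to vary algebraically. The first map in \eqref{resolution} is then a fibrewise injective morphism of flat families, so its cokernel is flat. The bijection is therefore a morphism.

For the last claim, let $F$ be the cokernel of $(h,a,b):\ox(-2)\to\ox(-1)^{\oplus3}$. The inclusion $K\subset\ox^{\oplus3}$ gives $0\to E\to F\to\calo_p\to0$, so $F$ has Chern classes $(-1,2,2)$. If $l\not\subset X$, then $F$ has homological dimension 1 and is locally free off the finite set $l\cap X$, so it is reflexive. It is stable because it agrees with $E$ away from $p$.
\end{proof}

Let $\calp\subset\calc$ be the image of the set of triples for which $H$ is the tangent hyperplane to $X$ at $p$, and $p\in l$. These triples form a $\p2$-bundle over $X$, so $\calp$ is closed and irreducible of dimension 5. It is the family that \cite[Section 6.3]{CJ} exhibits in the intersection of the components.

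\begin{proposition}\label{tangent}
The scheme $\calm$ is smooth of dimension 10 at every point of $\calc\setminus\calp$.
\end{proposition}

\begin{proof}
Since $\calc$ is irreducible of dimension 10, it is enough to show that $\ext^1(E,E)\le10$. Applying $\Hom(\,\cdot\,,E(1))$ to \eqref{resolution} gives
$$ 0\to\C\to\Hom(K,E(1))\to H^0(E(2))\to\Ext^1(E,E)\to\Ext^1(K,E(1)). $$
From \eqref{resolution} we read off $h^0(E(2))=(4+10)-1=13$. The space $\End(K)$ has dimension $1+2+4=7$, and it injects into $\Hom(K,E(1))$ because $\Hom(K,\ox(-1))=0$. Hence
$$ \ext^1(E,E)\le13-(7-1)+\ext^1(K,E(1)), $$
and it remains to bound the last term by 3.

By \eqref{cohom} and Serre duality,
$$ \Ext^1(K,E(1))=\Ext^1(\cali_p,E(1))\simeq\Ext^2(\calo_p,E(1))\simeq\Ext^1(E(1),\calo_p)^*. $$
Apply $\Hom(\,\cdot\,,\calo_p)$ to \eqref{resolution}:
$$ \Hom(K,\calo_p)\to\C\to\Ext^1(E(1),\calo_p)\to\Ext^1(K,\calo_p)\simeq\Ext^2(\calo_p,\calo_p)\simeq\C^3. $$
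The first arrow is zero only if $(h,a,b)$ vanishes in the fibre $K\otimes\calo_p=\cali_p/\cali_p^2\oplus\C^2$. This would mean that $H$ is tangent to $X$ at $p$ and that $p\in l$, that is, $[E]\in\calp$. So the first arrow is surjective, and $\ext^1(E(1),\calo_p)\le3$.
\end{proof}

\subsection{Intersection of $\calc$ and $\overline{\call(2)}$}

Let $\pd$ be the space of hyperplane sections of $X$, and let $\check X\subset\pd$ be the dual quadric, which parameterizes the singular ones.

\begin{lemma}\label{support}
Sending $[E]$ to the support $Q$ of $G$ defines a morphism $\pi:\calm_{\rm red}\to\pd$.
\end{lemma}

\begin{proof}
As $P(0)=-1$, there is a universal family. By \eqref{cohom} and base change, the spaces $H^0(E(1))$ form a vector bundle on $\calm_{\rm red}$. The evaluation map is injective on every fibre, so the sheaves $G$ form a flat family. For $m\gg0$, the multiplication maps
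$$ H^0(\ox(1))\longrightarrow\Hom\big(H^0(G(m)),H^0(G(m+1))\big) $$
therefore form a morphism of vector bundles. Its kernel at $[E]$ is spanned by an equation of $Q$. Since the rank is constant, the kernel is a line subbundle of the trivial bundle with fibre $H^0(\ox(1))$, and this defines $\pi$.
\end{proof}

\begin{proposition}\label{intersection}
As sets, $\overline{\call(2)}\cap\calc=\sing(\calm)=\calp$.
\end{proposition}

\begin{proof}
Every sheaf of type (I) occurs, so $\pi(\call(2))=\pd\setminus\check X$. Since $\overline{\call(2)}$ is projective, it maps onto $\pd$. Thus
$$ D:=\overline{\call(2)}\cap\pi^{-1}(\check X) $$
is non empty and disjoint from $\call(2)$. It is locally defined by one equation in the irreducible 6-dimensional variety $\overline{\call(2)}$, so $\dim D=5$.

We have $\calm=\overline{\call(2)}\cup\calc$. Both sets are closed and irreducible, and neither contains the other, because $\call(2)\not\subset\calc$ and $\dim\calc>6$. They are therefore the two irreducible components of $\calm$, and their common points are singular. Together with Theorem \ref{instanton-component} and Proposition \ref{tangent}, this gives
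$$ D\subset\overline{\call(2)}\cap\calc\subset\sing(\calm)\subset\calp. $$
As $D$ is closed of dimension 5 and $\calp$ is irreducible of dimension 5, all these inclusions are equalities.
\end{proof}

The two components thus meet, so $\calm$ is connected, and $\calm$ is smooth away from their 5-dimensional intersection. Theorem \ref{complete} is proved.

\end{document}
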